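\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{notion}[thrm]{}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\uK}{\underline{\mathrm{K}}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Real rank zero limits of Elliott-Thomsen algebras]{On the classification of real rank zero inductive limits of Elliott-Thomsen algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All real rank zero inductive limits of Elliott-Thomsen algebras are classified by the scaled ordered $\K_0$-group and the total K-theory of the quotients. The K-pure ones are exactly the $AD$ algebras of real rank zero. For two-dimensional building blocks, even the total K-theory of all subquotients is not a complete invariant.
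\end{abstract}
\maketitle

\section{Introduction}

An $ASH$ algebra is an inductive limit of subhomogeneous $\mathrm{C}^*$-algebras. In dimension one, the basic building blocks are the Elliott-Thomsen algebras, also known as one-dimensional NCCW complexes. We write $\mathcal{C}$ for this class and $A\mathcal{C}$ for the class of its inductive limits. Circle algebras and dimension drop algebras lie in $\mathcal{C}$, so $AT$ algebras and $AD$ algebras lie in $A\mathcal{C}$.

Elliott \cite{Ell} classified the $AT$ algebras of real rank zero by ordered K-theory. Examples of Gong \cite{G} and Dadarlat-Loring \cite{DL2} showed that more is needed for other non-simple algebras. After the work of Eilers \cite{Ei} and Dadarlat-Loring \cite{DL1,DL2}, Dadarlat and Gong \cite{DG} classified by ordered total K-theory a class containing all real rank zero $AD$ algebras and all real rank zero $AH$ algebras of slow dimension growth. This led to the following conjecture.

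\underline{Elliott Conjecture (real rank zero)}: separable nuclear $\mathrm{C}^*$-algebras of real rank zero and stable rank one are classified by $(\uK(A),\uK^+(A),\Sigma A)$.

It was confirmed for limits of generalized dimension drop algebras by An, Elliott, Li and Liu \cite{AELL}, and for limits of algebras in a subclass $\mathcal{D}\subset\mathcal{C}$, in which each summand has at most one interval, by An, Liu and Zhang \cite{ALZ}. It is false in general \cite{AL}. An, Eilers, Gong and Liu \cite{AEGL} showed that it fails already in $A\mathcal{C}$, even if the total K-theory of all ideals is added. Their two algebras are distinguished by a quotient. They used the total K-theory of the ideal and of the quotient to classify certain unital full extensions. To our knowledge, no complete invariant was known for all real rank zero algebras in $A\mathcal{C}$.

Our main result supplies one. The quotients are all that is missing.

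\medskip
{\bf Theorem \ref{main}}\,\, Let $A$ and $B$ be real rank zero inductive limits of Elliott-Thomsen algebras. Then $A\cong B$ if and only if there are a scaled order isomorphism $\gamma:\K_0(A)\to\K_0(B)$ and $\Lambda$-isomorphisms
$$
\uK(A/I)\to\uK(B/\gamma I),\qquad I\text{ an ideal of }A,
$$
which extend $\gamma$ and commute with the quotient maps.
\medskip

Here $\gamma I$ is the ideal corresponding to $I$ under $\gamma$. The same invariant classifies, up to approximate unitary equivalence, the homomorphisms from $A$ into any separable $\mathrm{C}^*$-algebra of real rank zero and stable rank one with unperforated $\K_0$-group (Theorem \ref{hom}).

The second result proves a conjecture stated in the introduction of \cite{AEGL}. It also settles the relation, left open in \cite{ALZ}, between the algebras classified there and those of Dadarlat-Gong.

\medskip
{\bf Theorem \ref{pure}}\,\, For a real rank zero algebra $A$ in $A\mathcal{C}$, the following are equivalent: $A$ is K-pure; $A$ is an $AD$ algebra; $A$ is an inductive limit of algebras in $\mathcal{D}$.
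\medskip

It is natural to hope that Theorem \ref{main} holds for all real rank zero $ASH$ algebras of bounded dimension, at least when ideals and quotients are used together. This is false.

\medskip
{\bf Theorem \ref{dimtwo}}\,\, There are two non-isomorphic stable $ASH$ algebras of real rank zero and stable rank one, with building blocks of dimension at most two, which have the same ordered $\K_0$-group and the same total K-theory of all subquotients, compatibly with the natural maps.
\medskip

The $\K_0$-groups in this example are perforated. We do not know whether Theorem \ref{main} extends to higher-dimensional $ASH$ algebras with unperforated $\K_0$-group, and we do not determine the range of the invariant.

The plan of the proof (decomposition, existence, uniqueness, intertwining) is that of \cite{EG,DG,ALZ}; an earlier decomposition theorem for $\mathcal{C}$ is in \cite{Liu}. Absorbing a map together with an ``inverse'' into point evaluations is the idea behind Property (H) \cite{D,AELZ}. Two points are new. First, we control the size of a homomorphism on each interval separately, and show that any sufficiently small map with the right $\K_1$-data splits off (Theorem \ref{dec}). Second, the remaining obstruction is a system of linear equations and inequalities in a dimension group, and the quotients provide exactly the data needed to solve it (Lemma \ref{linear}).

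\section{Preliminaries}

\begin{definition}
For homomorphisms $\varphi_0,\varphi_1:F_1\to F_2$ between finite dimensional $\mathrm{C}^*$-algebras, the associated Elliott-Thomsen algebra is
$$
D=\{(f,a)\in C([0,1],F_2)\oplus F_1:\ f(0)=\varphi_0(a),\ f(1)=\varphi_1(a)\}.
$$
We allow $F_2=0$. These algebras form the class $\mathcal{C}$. The class $\mathcal{D}$ of \cite{ALZ} consists of the finite direct sums of those for which $\varphi_0,\varphi_1$ are unital and $F_2$ is zero or a full matrix algebra. An $AD$ algebra is an inductive limit of finite direct sums of matrix algebras over $\mathbb{C}$, $C[0,1]$, $C(\T)$ and
$\widetilde{I}_m=\{f\in C([0,1],M_m): f(0),f(1)\in\mathbb{C}1\}$.
\end{definition}

\begin{notion}\label{semiproj}
Let $A=\varinjlim(A_n,\iota_{n,m})$ have real rank zero, with $A_n\in\mathcal{C}$, and let $\iota_n:A_n\to A$ be the canonical maps. After passing to a subsequence, there are projections $p_n\in A_n$ with $\iota_{n,n+1}(p_n)\le p_{n+1}$ whose images form an approximate unit. Then $A=\varinjlim p_nA_np_n$, and these corners are in $\mathcal{C}$. So {\bf we assume that $\varphi_0,\varphi_1$ are unital} unless stated otherwise. Connecting maps need not be unital.

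Algebras in $\mathcal{C}$ have stable rank one \cite[Section 3]{GLN} and are semiprojective \cite[Theorem 6.2.2]{ELP1}. Thus a homomorphism from $D$ into an inductive limit is a pointwise limit of homomorphisms which factor through finite stages \cite{Bl}.
\end{notion}

\begin{notion}
Write $F_1=\bigoplus_{v\in V}M_{k_v}$ and $F_2=\bigoplus_{i\in E}M_{n_i}$, and put $\bar n=\max(1,\max_i n_i)$. We call $V$ the set of vertices and $E$ the set of edges. The components of $f$ are denoted by $f^i$, and the matrix units of $M_{n_i}$ by $e^i_{st}$. Let $\alpha,\beta$ be the multiplicity matrices of $\varphi_0,\varphi_1$, and put $d=\alpha-\beta:\Z^V\to\Z^E$. Then
$$
\K_0(D)=\ker d,\qquad \K_0^+(D)=\N^V\cap\ker d,\qquad (k_v)_v\in\ker d,
$$
where $\N=\{0,1,2,\dots\}$. Write $i\sim v$ if $\alpha_{iv}+\beta_{iv}>0$. Note that $|d_{iv}|\le n_i$, and $d_{iv}=0$ unless $i\sim v$.

We use the ideals $J_i=C_0((0,1),M_{n_i})$, $J_T=\bigoplus_{i\in T}J_i$ for $T\subset E$, and
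$$
J_v=\{(f,a)\in D:\ a\in M_{k_v},\ f^i=0\text{ unless }i\sim v\}.
$$
The quotient $D_T=D/J_T$ is the algebra in $\mathcal{C}$ with vertices $V$ and edges $E\setminus T$.
\end{notion}

\begin{notion}\label{adm}
Call a separable $\mathrm{C}^*$-algebra $B$ {\bf admissible} if it has real rank zero and stable rank one and $G=\K_0(B)$ is unperforated. Every real rank zero algebra in $A\mathcal{C}$ is admissible. We identify the ideals of $B$ with those of $B\otimes\cK$. For $q\in G^+$, let $I(q)$ be the ideal generated by a projection of class $q$, and let $G(q)=\K_0(I(q))$ be the order ideal generated by $q$. We use the following standard facts \cite{BP,EHS,Lin,LR,Ri,Zh}.

(P1) Projections have cancellation, and ideals correspond to order ideals of $G$. For an ideal $I$, $\K_0(B/I)=G/\K_0(I)$ as ordered groups, and $\K_1(I)\to\K_1(B)$ is injective. We regard $\K_1(I)$ as a subgroup of $\K_1(B)$. By the Mayer-Vietoris sequence,
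$$
\K_1(I+J)=\K_1(I)+\K_1(J),\qquad \K_1(I\cap J)=\K_1(I)\cap\K_1(J).
$$

(P2) A hereditary subalgebra $H\subset B\otimes\cK$ has real rank zero, stable rank one and an approximate unit of projections. The group $U(\widetilde H)/U_0(\widetilde H)$ is the $\K_1$-group of the ideal generated by $H$. By Lin's theorem, each element of $U_0(\widetilde H)$ is a limit of unitaries with finite spectrum.

(P3) $G$ is a dimension group, that is, an inductive limit of groups $\Z^k$ with the usual order. Hence a solution in $G$ of finitely many integral linear equations and inequalities lifts to a solution in some $\Z^k$, along a positive map $\Z^k\to G$.
\end{notion}

\begin{notion}\label{sim}
Given a finite subset $F$ of the unit ball of $D$ with $1\in F$, and homomorphisms $\phi,\psi:D\to B\otimes\cK$, write $\phi\sim_\eps\psi$ if $\|u\phi(f)u^*-\psi(f)\|\le\eps$ for all $f\in F$ and some unitary $u\in(B\otimes\cK)^\sim$. Suppose that $\eps<1$. At the cost of replacing $\eps$ by $5\eps$ we can arrange $u\phi(1)u^*=\psi(1)$. If moreover $\phi,\psi$ take values in $B$, cancellation then allows us to take $u\in\widetilde B$.

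Let $\delta_v$ and $\delta_{i,t}$ ($0\le t\le1$) be the evaluations at the vertex $v$ and at the point $t$ of the edge $i$. For an evaluation $\delta$ and $g\in G^+$, let $g\delta$ be the homomorphism $\delta\otimes p$, where $[p]=g$. Up to unitary equivalence, the homomorphisms with finite dimensional range are the finite sums of these, and they are determined by their multiplicities, subject to
$$
\delta_{i,0}=\sum_v\alpha_{iv}\delta_v,\qquad \delta_{i,1}=\sum_v\beta_{iv}\delta_v .
$$
For $b\in(G^+)^V$ put $\delta(b)=\sum_v b_v\delta_v$.
\end{notion}

\begin{notion}\label{flow}
The $i$-th {\bf flow} of $\phi:D\to B\otimes\cK$ is $x_i(\phi)=[\phi(u_i)]\in\K_1(B)$, where $u_i=1+(e^{2\pi\sqrt{-1}\,t}-1)e^i_{11}\in1+J_i$. For every separable $B$, the extension $0\to J_E\to D\to F_1\to0$ gives the exact sequence
\begin{equation}\label{kk}
\K_0(B)^E\xrightarrow{d^t}\K_0(B)^V\xrightarrow{\ \delta\ }\KK(D,B)\xrightarrow{\ x\ }\K_1(B)^E\xrightarrow{d^t}\K_1(B)^V .
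\end{equation}
The class $\delta(b)$ sends $r\in\K_0(D)$ to $r\cdot b=\sum_v r_vb_v$. If $\phi(J_T)\subset I$, then $\phi$ has a class $[\phi]\in\KK(D_T,B/I)$.

Let $\langle\,\cdot\,\rangle$ denote Cuntz classes; for these and their continuity see \cite{CEI}. Put $g_i=t(1-t)e^i_{11}\in J_i$, and let $g_v$ be a strictly positive element of $J_v$. The {\bf sizes} of $\phi$ are
$$
s_i(\phi)=\langle\phi(g_i)\rangle,\qquad s_v(\phi)=\langle\phi(g_v)\rangle .
$$
For $q\in(G^+)^E$ and $T\subset E$ put
$$
q_T=\sum_{i\in T}q_i,\qquad \hat q_v=\sum_{i\sim v}n_iq_i .
$$
If $s_i(\phi)\le q_i$ for all $i$, then $\phi(J_T)\subset I(q_T)$ and $x_i(\phi)\in\K_1(I(q_i))$. We say that $\phi$ is {\bf $q$-small} if $s_i(\phi)\le q_i$ and $s_v(\phi)\le\hat q_v$ for all $i$ and $v$.
\end{notion}

\section{Decomposition theorem}

In this section $B$ is admissible and $G=\K_0(B)$.

\begin{notion}\label{pert}
Let $\phi:D\to B\otimes\cK$, extended normally to the biduals. Let $H_i$ and $\hat H_i\cong M_{n_i}(H_i)$ be the hereditary subalgebras generated by $\phi(g_i)$ and $\phi(J_i)$. The element $h_i=\phi(t\,1_{(0,1)}e^i_{11})$ is a positive contraction in $M(H_i)$. In the bidual,
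$$
\phi(f,a)=\phi_V(a)\oplus\bigoplus_i f^i(h_i),
$$
where $\phi_V$ is a homomorphism on $F_1$ and $f^i(h_i)\in M_{n_i}(M(H_i))=M(\hat H_i)$.

Let $h_i'\in M(H_i)$ be positive contractions with $h_i'-h_i\in H_i$. Replacing $h_i$ by $h_i'$ in the formula gives a homomorphism $\phi'$. Since $f^i(h_i')-f^i(h_i)\in\hat H_i$, it takes values in $B\otimes\cK$. We call $\phi'$ an {\bf edge perturbation} of $\phi$. For $J=J_i$ or $J_v$, $\phi'(J)$ lies in the hereditary subalgebra generated by $\phi(J)$. So edge perturbations do not increase sizes. The segments from $h_i$ to $h_i'$ give a homotopy of edge perturbations. Hence $x(\phi')=x(\phi)$, and $[\phi']=[\phi]$ in $\KK(D_T,B/I)$ whenever $\phi(J_T)\subset I$.

Given $F$ and $\eps$, call an integer $\ell\ge1$ {\bf fine} if $\|f^i(h)-f^i(h')\|\le\eps$ for all $(f,a)\in F$, all $i$, and all positive contractions $h,h'$ with $\|h-h'\|\le1/\ell$. By polynomial approximation, all large $\ell$ are fine. For a given $\ell$ and $q\in(G^+)^E$ put
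$$
\Theta(q)=\sum_{i\in E}\sum_{j=0}^{\ell}q_i\,\delta_{i,j/\ell}.
$$

For an open interval $U\subset(0,1)$, let $H_{i,U}$ be the hereditary subalgebra generated by $\phi(C_0(U)e^i_{11})$. The unit of $M(H_{i,U})$ is $1_U(h_i)$, and $x_i(\phi)$ comes from $\K_1(H_{i,U})$.
\end{notion}

The next lemma is a form of the fragility theorem of Eilers, Loring and Pedersen \cite{ELP2}. We prove it because we need it as an edge perturbation. Neither \ref{pert} nor its first assertion uses that $\varphi_0,\varphi_1$ are unital.

\begin{lem}\label{cut}
If $x_i(\phi)=0$, then for every $\ell$ one can choose $h_i'$ as in \ref{pert} with $\|h_i'-h_i\|\le1/\ell$ and with spectrum in $\{0,1/\ell,\dots,1\}$.

If all flows vanish and $\ell$ is fine, then $\phi$ has edge perturbations
$$
\theta=\delta(b)+\sum_i\sum_{0<j<\ell}m_{ij}\delta_{i,j/\ell},\qquad
\bar\theta=\delta(b)+\sum_i\sum_{0<j<\ell}m_{ij}\delta_{i,0}
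$$
with $\theta\sim_\eps\phi$, $\sum_jm_{ij}\le s_i(\phi)$ and $b_v\le s_v(\phi)$.
\end{lem}
\begin{proof}
Let $U=(\frac{j-1}{\ell},\frac j\ell)$, $H=H_{i,U}$ and $h=(\ell h_i-j+1)1_U(h_i)\in M(H)$. We claim that there is a projection $p\in M(H)$ with $p-h\in H$.

The unitary $u=e^{2\pi\sqrt{-1}\,h}\in1+H$ has class $x_i(\phi)=0$. By (P2) it is a limit of unitaries $w_n\in1+H$ with finite spectrum. Let $r_n\in H$ be the spectral projection of $w_n$ for $\{\mathrm{Re}\,z<0\}$. Choose a continuous $\xi:\T\to[0,1]$ which is $1$ on $\{\mathrm{Re}\,z\le0\}$ and $0$ near $1$. Then $h\xi(u)=\xi'(u)$ for a real continuous function $\xi'$. Since $r_n=\xi(w_n)r_n$, we get $\|hr_n-\xi'(w_n)r_n\|\to0$. As $\xi'(w_n)r_n$ is self-adjoint, $\|[h,r_n]\|\to0$.

Put $y_n=(1-r_n)h(1-r_n)$. It follows that the distance from $e^{2\pi\sqrt{-1}\,y_n}$ to the unitary $(1-r_n)w_n+r_n$ tends to $0$. The latter has spectrum in $\{\mathrm{Re}\,z\ge0\}$. So $\frac12$ is not in the spectrum of $y_n$ for large $n$. Modulo $H$, $y_n=h$ is a projection. Thus $p=1_{(1/2,1]}(y_n)$ proves the claim.

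Adding the $\ell$ elements $(p-h)/\ell$, one for each $U$, to $h_i$ gives $h_i'$.

If all flows vanish, these $h_i'$ define $\theta$. The spectral projections of $h_i'$ at the interior points lie in $H_i$, and their classes are the $m_{ij}$. Also $b_v\le s_v(\theta)\le s_v(\phi)$. The projections $1_{\{1\}}(h_i')$ define $\bar\theta$.
\end{proof}

The following says that $\K_1$-classes are carried by arbitrarily small projections; compare the divisibility results in \cite{PR}.

\begin{lem}\label{small}
Let $a_1,\dots,a_s\in G^+$, $x\in\bigcap_j\K_1(I(a_j))$ and $N\ge1$. There is $q\in G^+$ with $x\in\K_1(I(q))$ and $Nq\le a_j$ for all $j$.
\end{lem}
\begin{proof}
By (P3), the set $\{q\ge0:q\le a_j\text{ for all }j\}$ is upward directed and generates the ideal $\bigcap_jI(a_j)$. By (P1) and continuity of $\K_1$, the case $N=1$ follows. By iteration, it remains to treat one element $a$ and $N=2$.

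By (P3), the set $\{q\ge0:2q\le a\}$ is upward directed. Let $J$ be the ideal it generates, and let $p$ be a projection of class $a$. For a projection $e\le p$, the ideal $I([e])\cap I([p-e])$ is generated by classes below both $[e]$ and $[p-e]$. So it lies in $J$, and $e(B\otimes\cK)(p-e)\subset J$. Thus the image of $p(B\otimes\cK)p$ modulo $J$ is generated by central projections, and is AF. It is a full corner of $I(a)/J$, so $\K_1(I(a)/J)=0$ and $x\in\K_1(J)$. Continuity of $\K_1$ finishes the proof.
\end{proof}

\begin{lem}\label{extract}
Given $\phi:D\to B\otimes\cK$ and $\ell,N\ge1$, there is $q\in(G^+)^E$ with $q_i\le s_i(\phi)$ and $x_i(\phi)\in\K_1(I(q_i))$ such that $\phi$ has an edge perturbation of the form $\phi'\oplus\Theta(Nq)$ with $\|h_i'-h_i\|\le1/\ell$.
\end{lem}
\begin{proof}
Fix $i$, and let $U_j=\{t\in(0,1):|t-j/\ell|<1/(2\ell)\}$ for $0\le j\le\ell$. By (P2) there are projections $p_j\in H_{i,U_j}$ with $x_i(\phi)\in\K_1(I([p_j]))$. Lemma \ref{small} gives $q_i$ and projections $r_j\le p_j$ of class $Nq_i$. Put $r=\sum_jr_j$ and
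$$
h_i'=(1-r)h_i(1-r)+\sum_j\frac j\ell\,r_j .
$$
The projections $1_{U_j}(h_i)$ commute with $h_i$ and $h_i'$. On the $j$-th one, both are within $1/(2\ell)$ of $j/\ell$, and on the complement of their sum they agree. So $\|h_i'-h_i\|\le1/\ell$. The projections $r_j$ split off the summand $\Theta(Nq)$.
\end{proof}

\begin{lem}\label{model}
Let $q\in(G^+)^E$, and let $x_i\in\K_1(I(q_i))$ satisfy $d^tx=0$. There is a $q$-small $\nu:D\to B\otimes\cK$ with $x(\nu)=x$.
\end{lem}
\begin{proof}
By (P2), $x_i$ is the class of a unitary in a corner whose unit has class $q_i$. Functional calculus gives $\chi:C_0((0,3),F_2)\to B\otimes\cK$ which maps the $i$-th summand into a corner whose unit has class $n_iq_i$, and sends its $\K_1$-generator to $x_i$. Consider
$$
D^\sharp=\{(f,g)\in C([0,1],F_2)\oplus C_0((0,1],F_1):\ (f,g(1))\in D\}.
$$
This is a non-unital Elliott-Thomsen algebra, obtained from $D$ by attaching a new edge to each vertex. Define $c:D^\sharp\to C_0((0,3),F_2)$ by letting $c(f,g)(t)$ be $\varphi_0(g(t))$, $f(t-1)$ and $\varphi_1(g(3-t))$ on $[0,1]$, $[1,2]$ and $[2,3]$, respectively.

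On an old edge $i$, $\chi c$ has flow $x_i$ and size at most $q_i$. At the vertex $v$ it has size at most $\hat q_v$. On the new edge at $v$ its flow is $\sum_i(\alpha_{iv}-\beta_{iv})x_i=0$. Apply Lemma \ref{cut} with $\ell=1$ on the new edges, and leave the old edges unchanged. The resulting map vanishes on $C_0((0,1),F_1)$, so it induces the required map on $D^\sharp/C_0((0,1),F_1)=D$.
\end{proof}

\begin{lem}\label{absorb}
Let $\nu,\nu^-$ be $q$-small with opposite flows, and let $\ell$ be fine. Then
$\Theta(2\bar nq)\sim_\eps\nu\oplus\nu^-\oplus\rho_0$ for some $\rho_0$ with finite dimensional range.
\end{lem}
\begin{proof}
Lemma \ref{cut} gives $\theta\sim_\eps\nu\oplus\nu^-$ with $m_{ij}\le2q_i$ and $b_v\le2\hat q_v$. The multiplicity of $v$ in $\Theta(2\bar nq)$ is $2\bar n\sum_i(\alpha_{iv}+\beta_{iv})q_i\ge2\hat q_v$. So $\theta$ is a direct summand of $\Theta(2\bar nq)$.
\end{proof}

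\begin{thrm}\label{dec}
Let $\phi:D\to B\otimes\cK$, let $\ell$ be fine for $(F,\eps)$, and let $N\ge1$. There is $q\in(G^+)^E$ with $x_i(\phi)\in\K_1(I(q_i))$ and the following property. For every $q$-small $\nu$ with $x(\nu)=x(\phi)$ there is $\rho$ with finite dimensional range such that
$$
\phi\sim_{3\eps}\nu\oplus\Theta(Nq)\oplus\rho .
$$
\end{thrm}
\begin{proof}
Lemma \ref{extract} gives $q$ with $\phi\sim_\eps\phi'\oplus\Theta(2\bar nq)\oplus\Theta(Nq)$ and $x(\phi')=x(\phi)$. By \eqref{kk} and Lemma \ref{model} there is a $q$-small $\nu^-$ with flows $-x(\phi)$. By Lemma \ref{absorb},
$$
\phi\sim_{2\eps}(\phi'\oplus\nu^-)\oplus\nu\oplus\rho_0\oplus\Theta(Nq).
$$
The flows of $\phi'\oplus\nu^-$ vanish, so Lemma \ref{cut} applies to it.
\end{proof}

\section{The invariant}

\begin{notion}\label{umct}
Total K-theory is $\uK(A)=\K_*(A)\oplus\bigoplus_{m\ge2}\K_*(A;\Z/m)$. A $\Lambda$-morphism is a graded map commuting with the Bockstein operations. By the universal multicoefficient theorem \cite{DL1}, for $D\in\mathcal{C}$ and separable $B$ the natural map
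$$
\KK(D,B)\to\mathrm{Hom}_\Lambda(\uK(D),\uK(B))
$$
is an isomorphism. So $\Lambda$-morphisms $\uK(B)\to\uK(B')$ act on $\KK(D,B)$, compatibly with the maps in \eqref{kk}.
\end{notion}

\begin{definition}
Let $A$ be admissible or in $\mathcal{C}$. The invariant $\Inv(A)$ consists of the ordered group $\K_0(A)$, the $\Lambda$-modules $\uK(A/I(a))$ for $a\in\K_0^+(A)$, and the maps induced by $A/I(a)\to A/I(a')$ for $I(a)\subset I(a')$. A morphism $\Gamma:\Inv(A)\to\Inv(B)$ consists of a positive homomorphism $\gamma:\K_0(A)\to\K_0(B)$ and $\Lambda$-morphisms
$$
\Gamma_a:\uK(A/I(a))\to\uK(B/I(\gamma a)),\qquad a\in\K_0^+(A),
$$
which commute with the quotient maps, such that $\Gamma_0$ extends $\gamma$.
\end{definition}

Clearly $\Inv$ is a stable functor. If $A=\varinjlim A_n$, then $A/I(\iota_{n*}a)$ is the limit of the algebras $A_m/I(\iota_{n,m*}a)$. So a morphism on $\Inv(A)$ is determined by its compositions with the $\Inv(\iota_n)$.

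\begin{notion}
Let $G$ be a dimension group and $q\in(G^+)^E$. For $T\subset T'\subset E$ put
$$
\mathcal{N}_{T,T'}=d^t(G^{E\setminus T})+G(q_{T'})^V\subset G^V .
$$
If $G=\K_0(B)$ with $B$ admissible, then \eqref{kk} and (P1) show that $\mathcal{N}_{T,T'}$ is the kernel of $\delta:G^V\to\KK(D_T,B/I(q_{T'}))$.

For $r\in\N^V$ put $T(r)=\{i:(dr)_i\ne0\}$. Thus $r\in\K_0^+(D_T)$ if and only if $T(r)\subset T$. Fix a finite set $R\subset\N^V$ with the following two properties.

(R1) For each $T$, the rational polyhedral cone $\{r\in\mathbb{R}_+^V:(dr)_i=0\text{ for }i\notin T\}$ is generated by elements of $R$.

(R2) If $(d_j)_{j\in S'}$ are linearly independent rows of $d$ and $i\in S'$, then some $r\in R$ satisfies $d_ir\ne0$ and $d_jr=0$ for $j\in S'\setminus\{i\}$.

In (R2), positivity of $r$ is achieved by adding a multiple of $(k_v)_v$. We write $|g|\le g'$ for $-g'\le g\le g'$.
\end{notion}

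\begin{lem}\label{linear}
There is an integer $L$, depending only on $D$, such that the following hold for all $G$ and $q$.

$(1)$ Let $z^T\in G^V$ $(T\subset E)$ satisfy $z^T-z^{T'}\in\mathcal{N}_{T,T'}$ for $T\subset T'$. Suppose that $r\cdot z^T\le4\,r\cdot\hat q$ in $G/G(q_T)$ whenever $r\in R$ and $T(r)\subset T$. Then there is $z\in G^V$ with $z\le5\hat q$ and $z-z^T\in\mathcal{N}_{T,T}$ for all $T$.

$(2)$ Let $z\in\bigcap_T\mathcal{N}_{T,T}$, and let $K\ge1$ be an integer. Suppose that $|r\cdot z|\le Kq_{T(r)}$ for all $r\in R$. Then $z=d^ty$ for some $y\in G^E$ with $|y_i|\le LKq_i$.
\end{lem}
\begin{proof}
An element $g$ lies in $G(a)$ if and only if $|g|\le na$ for some $n$. It is positive modulo $G(a)$ if and only if $g+na\ge0$ for some $n$. So the hypotheses are witnessed by finitely many linear equations and inequalities, and by (P3) they lift to some $\Z^k$. There the hypotheses and conclusions can be read coordinatewise, and the conclusions pass to $G$. Thus we may assume $G=\Z$.

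Put $T_0=\{i:q_i=0\}$ and $S=E\setminus T_0$. Then $q_i\ge1$ for $i\in S$, and $\mathcal{N}_{T,T}=\Z^V$ unless $T\subset T_0$.

(1) By (R1), $r\cdot(4\hat q-z^{T_0})\ge0$ for every real $r\ge0$ with $(dr)|_S=0$. By Farkas' lemma there is $\eta\in\mathbb{R}^S$ with $z^{T_0}+d^t\eta\le4\hat q$. Put $z=z^{T_0}+d^t\lfloor\eta\rfloor$. The rounding error at $v$ is at most $\sum_{i\in S}|d_{iv}|\le\hat q_v$, so $z\le5\hat q$. If $T\subset T_0$, then both $z^{T_0}-z^T$ and $d^t\lfloor\eta\rfloor$ lie in $d^t(\Z^{E\setminus T})=\mathcal{N}_{T,T}$.

(2) Taking $T=T_0$ gives $z=d^ty^0$ with $y^0\in\Z^S$. Order $S$ so that $q_i$ is non-increasing. Let $S'$ be the set of $i\in S$ for which the row $d_i$ is not in the span of the earlier rows. Then $z=d^t\eta$ for some $\eta\in\mathbb{R}^{S'}$. For $i\in S'$ take $r$ as in (R2). Then $d_jr=0$ for every $j\in S$ preceding $i$, so $q_{T(r)}\le\#(E)\,q_i$. Hence
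$$
|\eta_i|\le|\eta_i\,d_ir|=|r\cdot z|\le K\#(E)\,q_i .
$$
Now $y^0-\eta$ lies in the rational subspace $\mathbb{R}^S\cap\ker d^t$. This subspace contains an integer point $\kappa$ with $\|y^0-\eta-\kappa\|_\infty\le L_0$, where the integer $L_0$ depends only on $d$. Take $y=y^0-\kappa$ and $L=\#(E)+L_0$.
\end{proof}

\section{Existence theorem}

\begin{thrm}\label{exist}
Let $A,B$ be admissible, let $\Gamma:\Inv(A)\to\Inv(B)$ be a morphism, and let $\iota:D\to A$ be a homomorphism. There is $\phi:D\to B\otimes\cK$ with $\Inv(\phi)=\Gamma\circ\Inv(\iota)$.
\end{thrm}
\begin{proof}
Put $x=x(\iota)$. Lemma \ref{extract}, with $\ell=1$ and $N=5\bar n$, gives $q$ and an edge perturbation $\iota'\oplus\delta(b^0)$ of $\iota$ with $b^0\ge5\hat q$. Let $\nu^-:D\to A\otimes\cK$ be $q$-small with flows $-x$. By Lemma \ref{cut}, $\iota'\oplus\nu^-$ has an edge perturbation $\delta(b^1)$. Put $b=b^0+b^1\ge5\hat q$. If $\iota(J_T)\subset I(a)$, then $I(q_T)\subset I(a)$ because $q_i\le s_i(\iota)$, and
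\begin{equation}\label{eqb}
[\iota]+[\nu^-]=\delta(b)\quad\text{in }\KK(D_T,A/I(a)).
\end{equation}

Put $G=\K_0(B)$, $q'=\gamma q$ and $x'=\Gamma_0x$. Since $x_i$ vanishes in $\K_1(A/I(q_i))$, $x_i'$ vanishes in $\K_1(B/I(q_i'))$. Thus $x_i'\in\K_1(I(q_i'))$. Let $\nu:D\to B\otimes\cK$ be $q'$-small with flows $x'$. For $T\subset E$, the class
$$
\zeta_T=[\nu]+\Gamma_{q_T}[\nu^-]\in\KK(D_T,B/I(q_T'))
$$
has zero flows. So $\zeta_T=\delta(z^T)$ for some $z^T\in G^V$. We check the hypotheses of Lemma \ref{linear}(1) for $q'$.

For $T\subset T'$, the classes $\zeta_T$ and $\zeta_{T'}$ have the same image in $\KK(D_T,B/I(q'_{T'}))$, since $\Gamma$ commutes with the quotient maps. Hence $z^T-z^{T'}\in\mathcal{N}_{T,T'}$.

Let $r\in\K_0^+(D_T)$. The sum of $\nu$ and a $q'$-small map with opposite flows has an edge perturbation $\delta(b')$, and $b'\le2\hat q'$ because sizes do not increase. So $\nu_*r\le2\,r\cdot\hat q'$ in $\K_0(B/I(q_T'))$. In the same way $\nu^-_*r\le2\,r\cdot\hat q$ in $\K_0(A/I(q_T))$. On this group $\Gamma_{q_T}$ is induced by $\gamma$, and so is positive. Therefore $r\cdot z^T\le4\,r\cdot\hat q'$ modulo $G(q_T')$.

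We obtain $z\le5\hat q'\le\gamma b$ with $\zeta_T=\delta(z)$ for all $T$. Define
$$
\phi=\nu\oplus\delta(\gamma b-z).
$$
If $\iota(J_T)\subset I(a)$, then by \eqref{eqb},
\begin{equation}\label{eqc}
[\phi]=\delta(\gamma b)-\Gamma_a[\nu^-]=\Gamma_a[\iota]\quad\text{in }\KK(D_T,B/I(\gamma a)).
\end{equation}
Taking $a=0$ and $T=\emptyset$ gives $\K_0(\phi)=\gamma\circ\K_0(\iota)$. Given $c\in\K_0^+(D)$, let $a=\iota_*c$, and let $T$ be the set of edges on which $c$ has nonzero rank. Then $D/I(c)$ is obtained from $D_T$ by deleting the vertices with $c_v>0$, and these are isolated in $D_T$. So $\uK(D_T)\to\uK(D/I(c))$ is surjective, and \eqref{eqc} gives the required equality on $\uK(D/I(c))$.
\end{proof}

\section{Uniqueness results}

For $r\in R$, choose a positive contraction $a_r\in M_k(D)$ lifting a projection of class $r$ in $M_k(D_{T(r)})$. We use the same $k$ for all $r$, and put $K=k\bar n$. If $s_i(\lambda)\le q_i$ for all $i$, then every positive element of $M_k(\bigoplus_{i\in T}\hat H_i)$ has Cuntz class at most $Kq_T$.

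\begin{lem}\label{rank}
Let $s_i(\lambda)\le q_i$ for all $i$, and let $\lambda'$ be an edge perturbation of $\lambda$. Then each of $\langle\lambda(a_r)\rangle$, $\langle\lambda'(a_r)\rangle$ is at most the other plus $Kq_{T(r)}$.
\end{lem}
\begin{proof}
For $i\notin T(r)$ the function $a_r^i$ is projection valued. So $a_r^i((1-s)h_i+sh_i')$, $0\le s\le1$, is a norm continuous path of projections in $M_k(M(\hat H_i))$ which is constant modulo $M_k(\hat H_i)$. Its endpoints are therefore conjugate by a unitary in $1+M_k(\hat H_i)$. If $u$ is the product of these unitaries, then
$$
y=u\lambda(a_r)u^*-\lambda'(a_r)\in M_k\Big(\bigoplus_{i\in T(r)}\hat H_i\Big).
$$
Each of $u\lambda(a_r)u^*$ and $\lambda'(a_r)$ is at most the other plus $|y|$.
\end{proof}

The shifting of point evaluations in the next proof is adapted from \cite[Lemma 3.6]{ALZ}.

\begin{prop}\label{stable}
There is $N$, depending only on $D$, with the following property. Let $B$ be admissible, $q\in\K_0^+(B)^E$, and let $\phi^1,\phi^2:D\to B\otimes\cK$ satisfy:

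$(a)$ $s_i(\phi^1),s_i(\phi^2)\le q_i$ for all $i$;

$(b)$ $[\phi^1]=[\phi^2]$ in $\KK(D_T,B/I(q_T))$ for all $T\subset E$;

$(c)$ for $r\in R$, each of $\langle\phi^1(a_r)\rangle$, $\langle\phi^2(a_r)\rangle$ is at most the other plus $Kq_{T(r)}$.

\noindent If $\ell$ is fine for $(F,\eps)$, then $\phi^1\oplus\Theta(Nq)\sim_{5\eps}\phi^2\oplus\Theta(Nq)$.
\end{prop}
\begin{proof}
Put $M=5LK+2$ and $N=2\bar n+3M$. By (b) the two maps have the same flows $x$. Choose $q$-small maps $\nu,\nu^-$ with flows $x,-x$. For $p=1,2$, apply Lemma \ref{cut} to $\lambda^p=\phi^p\oplus\nu^-$, whose sizes on the edges are at most $2q_i$. We get $\theta^p\sim_\eps\lambda^p$ with interior multiplicities $m^p_{ij}$, and $\bar\theta^p=\delta(b^p)$.

Put $z=b^1-b^2$. By (b), $z\in\mathcal{N}_{T,T}$ for all $T$. The element $\bar\theta^p(a_r)$ is a projection of class $r\cdot b^p$. So (c) and Lemma \ref{rank} give $|r\cdot z|\le5Kq_{T(r)}$. By Lemma \ref{linear}(2), $z=d^ty$ with $|y_i|\le5LKq_i$. This says that $\bar\theta^1-\bar\theta^2=\sum_iy_i(\delta_{i,0}-\delta_{i,1})$ as formal sums. Hence
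$$
\theta^1-\theta^2=\sum_i\sum_{j=1}^{\ell}y_{ij}\big(\delta_{i,(j-1)/\ell}-\delta_{i,j/\ell}\big),\qquad
y_{ij}=y_i-\sum_{j\le j'<\ell}(m^1_{ij'}-m^2_{ij'}),
$$
and $|y_{ij}|\le Mq_i$. Define
\begin{align*}
\Xi&=\sum_{i,j}\big((Mq_i+y_{ij})\,\delta_{i,j/\ell}+Mq_i\,\delta_{i,(j-1)/\ell}\big),\\
\Xi'&=\sum_{i,j}\big((Mq_i+y_{ij})\,\delta_{i,(j-1)/\ell}+Mq_i\,\delta_{i,j/\ell}\big).
\end{align*}
Then $\theta^1\oplus\Xi$ and $\theta^2\oplus\Xi'$ have the same multiplicities, and $\Xi'\sim_\eps\Xi$. Since $\Xi$ is a direct summand of $\Theta(3Mq)$, we get
$\theta^1\oplus\Theta(3Mq)\sim_\eps\theta^2\oplus\Theta(3Mq)$. Finally, by Lemma \ref{absorb},
$$
\phi^p\oplus\Theta(Nq)\sim_{2\eps}\theta^p\oplus\Theta(3Mq)\oplus\nu\oplus\rho_0\qquad(p=1,2),
$$
with the same $\rho_0$ for both $p$.
\end{proof}

\begin{thrm}\label{unique}
Let $A=\varinjlim(A_n,\iota_{n,m})$ have real rank zero, with $A_n\in\mathcal{C}$. Given $n$, $F\subset A_n$ and $\eps>0$, there is $m\ge n$ with the following property. If $B$ is admissible and $\phi,\psi:A_m\to B\otimes\cK$ satisfy $\Inv(\phi)=\Inv(\psi)$, then $\phi\iota_{n,m}\sim_{13\eps}\psi\iota_{n,m}$.
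\end{thrm}
\begin{proof}
Put $D=A_n$. Take $N$ from Proposition \ref{stable} and a fine $\ell$. By Theorem \ref{dec} and Lemma \ref{model},
$\iota_n\sim_{3\eps}\nu\oplus\Theta(Nq)\oplus\rho$
with $\nu$ $q$-small. We lift this to a finite stage, keeping the same names for lifted elements.

First lift the $q_i$ and the multiplicities of $\rho$ to positive classes. Next choose a continuous $g:[0,1]\to[0,1]$ which is $0$ near $0$, is $1$ near $1$, and is so close to the identity that the endomorphism $\kappa(f,a)=(f\circ g,a)$ of $D$ moves $F$ by less than $\eps/4$. There is $\eta>0$ with $\kappa(g_i)\precsim(g_i-\eta)_+$ for all $i$. By semiprojectivity there is $\mu_0:D\to A_m\otimes\cK$ such that $\iota_m\mu_0$ is within $\eps/4$ of $\nu$ on $F$ and within $\eta/2$ on each $g_i$. Then $\langle(\iota_m\mu_0(g_i)-\eta/2)_+\rangle\le q_i$. After increasing $m$, we get $\langle(\mu_0(g_i)-\eta)_+\rangle\le q_i$ over $A_m$. Put $\mu=\mu_0\kappa$. Lifting the unitary as well, for large $m$ we have
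\begin{equation}\label{lift}
s_i(\mu)\le q_i,\qquad \iota_{n,m}\sim_{4\eps}\mu\oplus\Theta(Nq)\oplus\rho\quad\text{over }A_m .
\end{equation}

By real rank zero, for $r\in R$ there is $p_r\in\K_0^+(A)$ with
$$
\langle(\iota_m\mu(a_r)-\tfrac12)_+\rangle\le p_r\le\langle\iota_m\mu(a_r)\rangle .
$$
Increasing $m$ again, we have $\langle(\mu(a_r)-\frac34)_+\rangle\le p_r\le\langle\mu(a_r)\rangle$ over $A_m$. Now $a_r\precsim(a_r-\frac34)_+\oplus(a_r-a_r^2)$ and $a_r-a_r^2\in M_k(J_{T(r)})$. So
\begin{equation}\label{sandwich}
p_r\le\langle\mu(a_r)\rangle\le p_r+Kq_{T(r)} .
\end{equation}
This $m$ works. Extend $\phi,\psi$ to $A_m\otimes\cK$, and put $q'=\phi_*q=\psi_*q$. The maps $\phi\mu$ and $\psi\mu$ satisfy (a) of Proposition \ref{stable} for $q'$ by \eqref{lift}, and (c) by \eqref{sandwich}. They satisfy (b) by \ref{umct}, because $\mu$ induces $D_T\to(A_m/I(q_T))\otimes\cK$, and $\phi,\psi$ induce the same map on $\uK(A_m/I(q_T))$. Up to unitary equivalence, $\phi$ and $\psi$ both carry $\Theta(Nq)$ to $\Theta(Nq')$, and $\phi\rho=\psi\rho$. The result follows from \eqref{lift} and Proposition \ref{stable}.
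\end{proof}

\section{Classification}

\begin{thrm}\label{hom}
Let $A$ be a real rank zero algebra in $A\mathcal{C}$. Let $B$ be a separable $\mathrm{C}^*$-algebra of real rank zero and stable rank one with unperforated $\K_0$-group.

$(1)$ Two homomorphisms $\phi,\psi:A\to B$ are approximately unitarily equivalent if and only if $\Inv(\phi)=\Inv(\psi)$.

$(2)$ Every morphism $\Gamma:\Inv(A)\to\Inv(B)$ with $\gamma(\Sigma A)\subset\Sigma B$ is induced by a homomorphism $A\to B$.
\end{thrm}
\begin{proof}
(1) Approximately unitarily equivalent maps agree on $\K_0$. They also induce approximately unitarily equivalent maps on the quotients, so they have the same invariant. For the converse, apply Theorem \ref{unique} to $\phi\iota_m$ and $\psi\iota_m$, and use \ref{sim}.

(2) Theorem \ref{exist} gives $\phi_m:A_m\to B\otimes\cK$ with $\Inv(\phi_m)=\Gamma\circ\Inv(\iota_m)$. Since $[\phi_m(1)]\in\Sigma B$, we may assume that $\phi_m$ maps into $B$.

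Choose inductively $n_1<n_2<\cdots$ and finite sets $F_j\subset A_{n_j}$ as follows. The set $F_{j+1}$ contains the image of $F_j$. For each $n$, every element of a fixed dense sequence in the unit ball of $A_n$ is eventually mapped into $F_j$. The index $n_{j+1}$ is given by Theorem \ref{unique} for $(n_j,F_j,2^{-j})$.

Put $\psi_j=\phi_{n_{j+1}}\iota_{n_j,n_{j+1}}$. The maps $\psi_{j+1}$ and $\phi_{n_{j+1}}$ have the same invariant. Hence $\psi_{j+1}\iota_{n_j,n_{j+1}}\sim_{13\cdot2^{-j}}\psi_j$ on $F_j$. After conjugating the $\psi_j$ successively by unitaries of $\widetilde B$, they converge to a homomorphism $\phi:A\to B$. Each $\phi\iota_n$ is a pointwise limit of maps with invariant $\Gamma\circ\Inv(\iota_n)$, and so has this invariant. Thus $\Inv(\phi)=\Gamma$.
\end{proof}

\begin{thrm}\label{main}
Let $A$ and $B$ be real rank zero inductive limits of Elliott-Thomsen algebras. Then $A\cong B$ if and only if there is an isomorphism $\Gamma:\Inv(A)\to\Inv(B)$ with $\gamma(\Sigma A)=\Sigma B$. Every such $\Gamma$ is induced by an isomorphism, which is unique up to approximate unitary equivalence.
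\end{thrm}
\begin{proof}
By Theorem \ref{hom}, $\Gamma$ and $\Gamma^{-1}$ lift to $\phi:A\to B$ and $\psi:B\to A$, and both compositions are approximately inner. Elliott's intertwining argument \cite[Corollary 2.3.4]{R} gives an isomorphism approximately unitarily equivalent to $\phi$. The converse is clear.
\end{proof}

This implies the formulation in the introduction, where all ideals are used.

\begin{remark}
By \cite[Theorem C and Remark 2.2]{ENST}, a separable unital subhomogeneous algebra of topological dimension at most one is locally approximated by algebras in $\mathcal{C}$. By \cite{ELP2}, a separable algebra with such local approximations is in $A\mathcal{C}$. So the theorems apply to every unital real rank zero inductive limit of separable unital subhomogeneous algebras of topological dimension at most one.
\end{remark}

\section{The K-pure case}

Following \cite{AEGL}, $A$ is {\bf K-pure} if $0\to\K_*(I)\to\K_*(A)\to\K_*(A/I)\to0$ is pure exact for every ideal $I$. For admissible $A$ the groups $\K_0(A/I)$ are torsion free. So the condition just says that each $\K_1(I)$ is a pure subgroup of $\K_1(A)$.

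\begin{lem}\label{cyclic}
Let $A$ be admissible and K-pure, let $I_i$ $(i\in E)$ be ideals, and let $x_i\in\K_1(I_i)$ satisfy $d^tx=0$. Then $x_i=\sum_{j=1}^sc_{ij}y_j$, where for each $j$ there is $m_j\in\{0,2,3,\dots\}$ such that the vector $c_j=(c_{ij})_i\in\Z^E$ and the element $y_j\in\K_1(A)$ satisfy
$$
m_jy_j=0,\qquad d^tc_j\in m_j\Z^V,\qquad y_j\in\K_1(I_i)\ \text{ whenever }c_{ij}\ne0 .
$$
\end{lem}
\begin{proof}
List the nonempty subsets $S_1,S_2,\dots$ of $E$ in order of non-increasing cardinality. Put $I_S=\bigcap_{i\in S}I_i$ and $L_k=I_{S_1}+\dots+I_{S_k}$. We show by induction on $k$ that the lemma holds if all $x_i$ lie in $\K_1(L_k)$. For $L_0=0$ this is trivial.

Let $S=S_k$. For $i\notin S$ we have $I_i\cap I_S\subset L_{k-1}$. So $I_i\cap L_k\subset L_{k-1}$, and $x_i\in\K_1(L_{k-1})$ by (P1). The images $\bar x_i$ in
$$
\K_1(L_k)/\K_1(L_{k-1})\cong\K_1(I_S)/\K_1(I_S\cap L_{k-1})
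$$
generate a direct sum of nonzero cyclic groups $\Z\bar y_j\cong\Z/m_j\Z$. By purity, $\bar y_j$ lifts to $y_j\in\K_1(I_S)$ with $m_jy_j=0$. Write $\bar x_i=\sum_jc_{ij}\bar y_j$ with $c_{ij}=0$ for $i\notin S$. From $d^t\bar x=0$ we get $d^tc_j\in m_j\Z^V$. The elements $x_i-\sum_jc_{ij}y_j$ satisfy the hypotheses of the lemma and lie in $\K_1(L_{k-1})$.
\end{proof}

\begin{thrm}\label{pure}
For a real rank zero algebra $A$ in $A\mathcal{C}$, the following are equivalent:

$(1)$ $A$ is K-pure;

$(2)$ $A$ is an $AD$ algebra;

$(3)$ $A$ is an inductive limit of algebras in $\mathcal{D}$.
\end{thrm}
\begin{proof}
(2)$\Rightarrow$(3) is trivial. The implication (3)$\Rightarrow$(1) is in \cite[Section 3]{AEGL}. Briefly, if $I_n$ is an ideal generated by projections in $A_n\in\mathcal{D}$, then the image of $\K_1(I_n)$ is a direct summand of $\K_1(A_n)$, and purity passes to limits.

Assume (1). Let $D=A_n$, and let $F$ and $\eps$ be given. Apply Theorem \ref{dec} to $\iota_n$ to get $q$. Apply Lemma \ref{cyclic} to $x=x(\iota_n)$ and $I_i=I(q_i)$. If $m_j\ge2$, reduce $c_j$ modulo $m_j$ so that $c_j\ge0$. Discard the terms with $c_j=0$, and let $S_j$ be the support of $c_j$.

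If $m_j\ge2$, put $W_j=\widetilde I_{m_j}$ and consider the path of representations
$$
\pi_t=\sum_ic_{ij}\big(\delta_{i,t}+(m_j-1)\delta_{i,0}\big).
$$
Since $d^tc_j\in m_j\Z^V$, both $\pi_0$ and $\pi_1$ are $m_j$-fold multiples of representations. If $m_j=0$, put $W_j=C(\T)$ and
$$
\pi_t=\sum_{c_{ij}>0}c_{ij}\delta_{i,t}+\sum_{c_{ij}<0}|c_{ij}|\,\delta_{i,1-t}.
$$
Since $d^tc_j=0$, $\pi_0$ and $\pi_1$ are equivalent. In both cases, conjugation by a path of unitaries gives a unital homomorphism $\chi_j:D\to M_{l_j}(W_j)$. Its $i$-th flow is $c_{ij}$ times the generator of $\K_1(W_j)$. It vanishes on $J_i$ for $i\notin S_j$, and on $J_v$ unless $i\sim v$ for some $i\in S_j$.

By Lemma \ref{small} there is $a_j\in\K_0^+(A)$ with $y_j\in\K_1(I(a_j))$ and
$$
2s\,l_j\max(m_j,1)\,a_j\le q_i\qquad(i\in S_j).
$$
Lemma \ref{model}, applied to $W_j$, gives $\omega_j:W_j\to A\otimes\cK$ with flow $y_j$ and $[\omega_j(1)]\le2\max(m_j,1)a_j$. Put $\nu=\bigoplus_j(\omega_j\otimes\mathrm{id}_{l_j})\chi_j$. Then $x(\nu)=x$. By unperforation, $\sum_{j:\,i\in S_j}l_j[\omega_j(1)]\le q_i$ for each $i$. So $\nu$ is $q$-small.

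By Theorem \ref{dec} and \ref{sim}, $\iota_n$ is therefore arbitrarily close on $F$ to a composition $A_n\to W\to A$, where $W$ is a finite direct sum of matrix algebras over $\mathbb{C}$, $C(\T)$ and the $\widetilde I_m$. As $W$ is semiprojective, $\iota_{n,m}$ is close on $F$ to a composition $A_n\to W\to A_m$ for large $m$. Repeating this gives an approximate intertwining
$A_{n_1}\to W^{(1)}\to A_{n_2}\to W^{(2)}\to\cdots$. Hence $A\cong\varinjlim W^{(j)}$.
\end{proof}

Together with \cite[Theorem 9.1]{DG}, which classifies real rank zero $AD$ algebras, this gives the following. It contains the main theorem of \cite{ALZ}.

\begin{cor}
K-pure real rank zero algebras in $A\mathcal{C}$ are classified by the invariant $(\uK(A),\uK^+(A),\Sigma A)$.
\end{cor}

\section{A counterexample in dimension two}

\begin{notion}
For $a=1,2$ let $D^{(a)}\in\mathcal{C}$ be given by $F_1=\mathbb{C}^3$, $F_2=M_{a+1}\oplus M_{2a}$ and
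$$
\varphi_0(\xi)=(\mathrm{diag}(\xi_11_a,\xi_3),\ \xi_11_{2a}),\qquad
\varphi_1(\xi)=(\mathrm{diag}(\xi_21_a,\xi_3),\ \xi_21_{2a}).
$$
The algebra $D^{(1)}$ is the block used in \cite[Section 3]{AEGL}. Let $e$ be the constant projection with $\xi=(0,0,1)$. Then $eD^{(a)}e\cong C(\T)$ and $D^{(a)}/I([e])\cong\widetilde I_{2a}$. The group $\K_0(D^{(a)})$ is generated by $[1]$ and $[e]$. The group $\K_1(D^{(a)})$ is generated by the edge classes $x_1,x_2$, with the relation $ax_1+2ax_2=0$. Put
$$
P=D^{(2)},\qquad Q=D^{(1)}\otimes C(\T).
$$
For $X=P$ or $Q$, let $X'$ be the ideal generated by $e$. Choose sequences $(\rho_j)$ and $(\rho_j')$ of irreducible representations of $X$ and of $X/X'$, with faithful direct sums. Let
$$
\sigma_n=\mathrm{id}\oplus\bigoplus_{j\le n}(\rho_j\otimes e)\oplus\bigoplus_{j\le n}(\rho_j'\otimes1),
$$
regarded as an endomorphism of $X\otimes\cK$. Put $X_\infty=\varinjlim(X\otimes\cK,\sigma_n)$ and $X'_\infty=\varinjlim(X'\otimes\cK,\sigma_n)$. This is a variant of Goodearl's construction \cite{Go}.
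\end{notion}

\begin{lem}\label{goodearl}
$X_\infty$ has real rank zero and stable rank one, and $X'_\infty$ is its only nontrivial ideal.
\end{lem}
\begin{proof}
Both $X'_\infty$ and $X_\infty/X'_\infty$ are stably isomorphic to unital limits $\varinjlim M_{l_n}(Z)$, with $Z=eXe$ or $X/X'$. The image of $y\in M_{l_n}(Z)$ at a later stage is $y\oplus c$, where $c$ is a scalar matrix. It contains the value of $y$ in each member of a faithful family of representations, with multiplicity tending to infinity.

If $y$ is invertible, a small perturbation of $c$ makes $y\oplus c$ invertible. Otherwise, at a late stage $c$ has at least $l_n$ singular values less than $\eps$. Replace these by $0$, make the remaining part of $c$ invertible, and replace $y\oplus0$ by the invertible element $\left(\begin{smallmatrix}y&\eps\\ \eps&0\end{smallmatrix}\right)$. If $y$ is self-adjoint, all this can be done with self-adjoint elements. So both limits have real rank zero and stable rank one.

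The map $\K_*(X)\to\K_*(X/X')$ is surjective, so the boundary maps of the extension vanish. By \cite[Proposition 4]{LR}, $X_\infty$ has real rank zero and stable rank one. Finally, a nonzero projection of $X'\otimes\cK$ generates this ideal, while any other nonzero projection of $X\otimes\cK$ has full image under $\sigma_n$.
\end{proof}

\begin{notion}
Write $Y=Q_\infty$ and $Y'=Q'_\infty$. In $\K_0(Q)=\K_0(D^{(1)})\oplus\K_1(D^{(1)})$, let $z,z'$ correspond to $x_1,x_2$. Then $z=-2z'$. The class $z$ is the Bott element of $eQe=C(\T^2)$, so $[e]\pm z\ge0$. We use the same letters for the images in $\K_0(Y)$.

The projection $\K_0(Q)\to\K_1(D^{(1)})=\Z x_2$ kills $[1]$ and $[e]$, so it is invariant under the $\sigma_n$. It therefore defines a map $\K_0(Y)\to\Z$ which sends $z$ to $-2$ and $\K_0(Y')$ into $2\Z$. Hence
\begin{equation}\label{znot}
z\notin2\K_0(Y')+4\K_0(Y).
\end{equation}
Define $\lambda^0,\lambda^1:P\to Q\otimes\cK\to Y$ by
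$$
\lambda^0=\delta(4[1],\,4[1],\,4[e]),\qquad \lambda^1=\delta(4[1]+z,\,4[1]-z,\,4[e]),
$$
and extend them to $P\otimes\cK$. In the manner of \cite{DL2}, let $B^j$ $(j=0,1)$ be the limit of the algebras $(P\otimes\cK)\oplus Y^n$, $n\ge0$, with connecting maps
$$
(p,y_1,\dots,y_{n-1})\mapsto(\sigma_n(p),y_1,\dots,y_{n-1},\lambda^j(p)).
$$
By a diagonal argument, $B^j$ is an inductive limit of finite direct sums of matrix algebras over $P$ and $Q$. It is an extension of $P_\infty$ by $\bigoplus_kY$ which splits at each finite stage. So its boundary maps vanish, and it has real rank zero and stable rank one.
\end{notion}

\begin{thrm}\label{dimtwo}
There is an order isomorphism $\K_0(B^0)\to\K_0(B^1)$ which extends to $\Lambda$-isomorphisms between the total K-theories of all corresponding subquotients, commuting with the inclusion, quotient and boundary maps. However, $B^0\not\cong B^1$.
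\end{thrm}
\begin{proof}
The maps $\lambda^0,\lambda^1$ induce the same KK-class in each of the three cases
$$
P'\to Y',\qquad P\to Y,\qquad P/P'\to Y/Y' .
$$
In the first case they are unitarily equivalent. In the second, use \eqref{kk} and $(z,-z,0)=d^t(-z',0)$. In the third, $z$ vanishes in $\K_0(Y/Y')$. In particular, the two systems of ordered $\K_0$-groups are identical, and so the ideals correspond.

Ideals of $B^j$ are generated by projections. By the last sentence of the proof of Lemma \ref{goodearl}, each is the limit, over large $n$, of ideals $(J\otimes\cK)\oplus J_1\oplus\dots\oplus J_n$ with a fixed $J\in\{0,P',P\}$ and with $J_k\in\{0,Y',Y\}$. Thus corresponding subquotients of $B^0$ and $B^1$ are limits of the same algebras. The connecting maps differ only in the last component, which is zero or factors through one of the three maps above. So the inductive systems of total K-theory are identical. This proves the first assertion.

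For a stable algebra $B$, let $U(B)$ be the group of unitaries in $1+B$. A {\bf triple} $\tau=(u_1,u_2,c)$ consists of $u_1,u_2\in U(B)$ and a path $c$ in $U(B)$ from $1$ to $u_1^2u_2^4$. Let $\pi:B\to B'$ be a homomorphism into a stable algebra, and let $I\subset B'$ be an ideal containing $\pi(u_1)-1$. Suppose that there are paths $w_1$ in $U(I)$ from $1$ to $\pi(u_1)$, and $w_2$ in $U(B')$ from $1$ to $\pi(u_2)$. The loop $\pi(c)^*w_1^2w_2^4$ defines an element
$$
\omega(\pi,\tau,I)\in\K_0(B')/(2\K_0(I)+4\K_0(B')),
$$
where $\K_0(I)$ stands for its image. This does not depend on $w_1,w_2$, and it is additive in $\pi$. It does not change under small perturbations of $\tau$ which keep $\pi(u_1)$ in $1+I$. In particular, it is defined and equal to zero if $\pi$ is a four-fold multiple of a homomorphism with AF range.

Consider the following isomorphism invariant property of $B$.

\smallskip
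$(*)$ For every triple $\tau$ and all but finitely many primitive quotient maps $\pi$, the element $\omega(\pi,\tau,I)$ is defined and zero, where $I$ is generated by $\pi(u_1)-1$.
\smallskip

Let $\pi_k:B^j\to Y$ be the $k$-th coordinate map. By Lemma \ref{goodearl}, the primitive quotient maps of $B^j$ are the $\pi_k$, their compositions with $Y\to Y/Y'$, and two others.

{\it $B^0$ has $(*)$.} Perturb $\tau$ to a triple from a stage $n$, keeping $u_1-1$ in the ideal it generated. For $k>n$, the restriction of $\pi_k$ to that stage factors through $\lambda^0$. So it is a four-fold multiple of a homomorphism with AF range.

{\it $B^1$ does not have $(*)$.} At stage $0$, take the edge unitaries $u_1,u_2$ of \ref{flow}. Since $2x_1+4x_2=0$, there is a path $c$ in a matrix algebra over $P$ completing them to a triple $\tau$. On this stage, $\pi_k$ is the direct sum of $\lambda^1$ and the stabilization of a homomorphism with finite dimensional range, whose multiplicities lie in $\lambda^1_*\K_0^+(P)\subset4\K_0^+(Y)$. Hence $\omega(\pi_k,\tau,Y')=\omega(\lambda^1,\tau,Y')$.

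We have $\delta_v(u_1)=\delta_v(u_2)=1$ for each vertex $v$. Let $\omega_v$ be the winding number of the loop $\det\delta_v(c)$. Then $\omega(\lambda^1,\tau,Y')$ is the class of $\pm(\omega_1-\omega_2)z$. The function $(s,t)\mapsto\det\delta_{2,t}(c(s))$ maps the unit square to $\T$. It is $1$ for $s=0$ and has winding number $4$ for $s=1$. For $t=0$ and $t=1$ it has winding numbers $4\omega_1$ and $4\omega_2$. Thus $\omega_2-\omega_1=1$, and $\omega(\pi_k,\tau,Y')\ne0$ for every $k$ by \eqref{znot}. The ideal generated by $\pi_k(u_1)-1$ is contained in $Y'$, so $(*)$ fails.
\end{proof}

\begin{remark}
In $\K_0(Y)$ we have $2([e]+z')=2[e]-z\ge0$. But $[e]+z'$ is not positive, since its image in $\K_0(Y/Y')$ is a nonzero torsion element. So $B^0$ and $B^1$ are not admissible, and (P3), on which Lemma \ref{linear} rests, fails for them.
\end{remark}

\end{document}
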